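\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\hol}{\mathfrak h}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}
\title[Mixing times of noisy exponentially mixing maps]{Exponential mixing gives logarithmic mixing times from most starting points, but not from all}
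\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Gaussian random walk on the torus with step size $\epsilon$, alternated with a Lebesgue measure preserving, exponentially mixing map. Iyer, Lu and Nolen bounded its mixing time by $O(\abs{\ln\epsilon}^3)$, and left open whether it is always $O(\abs{\ln\epsilon})$. For $C^{1+\alpha}$ maps we prove the $O(\abs{\ln\epsilon})$ bound for all starting points outside a set of vanishing measure, in every dimension and with no hyperbolicity assumption. For the worst starting point the bound is false. We construct a $C^\infty$ exponentially mixing diffeomorphism for which the mixing time is at least $c\abs{\ln\epsilon}^2/\ln\abs{\ln\epsilon}$, and show that $2$ is the largest exponent possible for $C^{1+\alpha}$ maps.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how much acceleration of a random walk is guaranteed by exponential mixing alone. Let $\varphi\colon\T^d\to\T^d$ preserve the Lebesgue measure $\pi$, and suppose it is \emph{exponentially mixing}: for some $C,\gamma>0$ and all $f_1,f_2\in C^1$,
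\begin{equation}\label{e:mix}
\abs[\Big]{\int f_1\,(f_2\circ\varphi^n)\,d\pi-\int f_1\,d\pi\int f_2\,d\pi}\le Ce^{-\gamma n}\norm{f_1}_{C^1}\norm{f_2}_{C^1}\,.
\end{equation}
Given independent standard Gaussians $\zeta_n$ in $\R^d$, define
\begin{equation}\label{e:X}
X_{n+1}=\varphi(X_n)+\epsilon\zeta_{n+1}\pmod{\Z^d}\,.
\end{equation}
The mixing time from a point $x$, and the mixing time, are
\[
\tmix(x,\delta)=\min\{n:\norm{\P^x(X_n\in\cdot\,)-\pi}_\TV\le\delta\}\,,\qquad \tmix(\delta)=\sup_x\tmix(x,\delta)\,.
\]

By \eqref{e:mix}, a ball of radius $\epsilon$ is equidistributed at scale $\epsilon$ after $O(\abs{\ln\epsilon})$ iterations of $\varphi$. So the process would mix in this time if the noise acted only at the first and last steps, and it is natural to guess that the remaining noise does no harm. Iyer, Lu and Nolen~\cite{ILN} proved $\tmix=O(\abs{\ln\epsilon})$ for a class of piecewise affine Bernoulli maps. For general exponentially mixing $C^1$ maps they obtained $O(\abs{\ln\epsilon}^3)$, and posed the $O(\abs{\ln\epsilon})$ bound as an open problem.

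Our first main result is that the guess is right for most starting points.

\begin{theorem}\label{t:typical}
Let $\alpha\in(0,1]$, and let $\varphi$ be a Lebesgue measure preserving, exponentially mixing $C^{1+\alpha}$ map of $\T^d$. For every $\delta\in(0,1)$ there is a constant $C$ such that
\begin{equation}\label{e:typical}
\lim_{\epsilon\to0}\pi\bigl\{x:\tmix(x,\delta)>C\abs{\ln\epsilon}\bigr\}=0\,.
\end{equation}
Suppose in addition that $\varphi$ is a diffeomorphism with a continuous invariant splitting $E^u\oplus E^{cs}$, where $E^u$ is uniformly expanded and $\sup_x\norm{D\varphi^n(x)|_{E^{cs}}}\le e^{o(n)}$. Then $\tmix(\delta)\le C\abs{\ln\epsilon}$ for all small $\epsilon$.
\end{theorem}

The order is optimal, since with high probability $X_n$ stays within $\sqrt\epsilon$ of $\varphi^n(X_0)$ for $c\abs{\ln\epsilon}$ steps. Zero Lyapunov exponents are allowed, in any number. The proof also covers a point source in the advection diffusion equation.

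\begin{corollary}\label{c:sde}
Let $u$ be a smooth divergence free vector field on $\T^d$, steady or $1$-periodic in time, whose time one map is exponentially mixing. Then \eqref{e:typical} holds for the diffusion $dX_t=u(t,X_t)\,dt+\epsilon\,dW_t$.
\end{corollary}

Our second main result is that the exceptional set in \eqref{e:typical} cannot be removed. This answers the question in~\cite{ILN} negatively.

\begin{theorem}\label{t:slow}
There are a Lebesgue measure preserving, exponentially mixing $C^\infty$ diffeomorphism $\varphi$ of $\T^{27}$ and a constant $c>0$ such that, for every $\delta\in(0,1)$ and all sufficiently small $\epsilon$,
\[
\tmix(\delta)\ge\frac{c\abs{\ln\epsilon}^2}{\ln\abs{\ln\epsilon}}\,.
\]
\end{theorem}

The map does not depend on $\epsilon$. Up to the double logarithm, it is as slow as possible.

\begin{proposition}\label{p:upper}
For every Lebesgue measure preserving, exponentially mixing $C^{1+\alpha}$ map and every $\delta\in(0,1)$, we have $\tmix(\delta)\le C\abs{\ln\epsilon}^2$ for all small $\epsilon$.
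\end{proposition}

Much of the earlier work concerns the dissipation time, which measures convergence in $L^2$. Exponential mixing bounds it by $O(\abs{\ln\epsilon}^2)$~\cite{FI,CDE}, and this is the source of the cubic bound in~\cite{ILN}. Logarithmic bounds have been obtained from additional structure, such as hyperbolicity~\cite{BKL,FNW,ELM,TZ} or, for random flows, Harris conditions or contraction of a negative Sobolev norm~\cite{BBP,CIS,ACF}. Most of these proofs show that the mixing rate survives the addition of noise, and it has been asked whether this always happens (see~\cite{CIS} and the literature review in~\cite{CIRS}). In discrete time, Theorem~\ref{t:slow} shows that it does not, even if a polynomial loss is allowed.

\begin{corollary}
For the map in Theorem~\ref{t:slow} there are no constants $C,\gamma>0$ such that, when $X_0\sim\pi$,
\[
\abs{\operatorname{Cov}(f_1(X_0),f_2(X_n))}\le C\epsilon^{-C}e^{-\gamma n}\norm{f_1}_{C^1}\norm{f_2}_{C^1}
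\]
for all $f_1,f_2,n$ and all small $\epsilon$.
\end{corollary}
\begin{proof}
Let $\rho_n$ be the $n$-step transition density. Taking $f_1=\rho_1(x,\cdot)$ and $f_2=\rho_1(\cdot,y)$ would give $\sup\abs{\rho_{n+2}-1}\le\epsilon$ for some $n=O(\abs{\ln\epsilon})$.
\end{proof}

The closest earlier counterexample is due to Cooperman, Iyer, Rowan and Son~\cite{CIRS}. Their flows depend on the diffusivity, and either their $C^1$ norms or their mixing rates degenerate with it. On the positive side, Theorem~\ref{t:typical} is in the spirit of the theorem of Dolgopyat, Kanigowski and Rodriguez Hertz~\cite{DKR} that exponential mixing implies the Bernoulli property, though we do not use their result.
\medskip

The idea behind Theorem~\ref{t:typical} is that the noise can be switched off for a long time. Near a typical path the endpoint is an approximately Gaussian vector in $\R^d$, whose covariance is a sum over time. If time is cut into many stretches, only boundedly many of them can carry a fixed fraction of this covariance in some direction. Removing the noise from any other stretch hardly changes the local contribution to the transition density, and on a noiseless stretch we can apply \eqref{e:mix}.

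For Theorem~\ref{t:slow} we build a gate that only noisy orbits can pass. One coordinate is contracted for a time $\tau$, expanded for a time at most $\tau$, and then required to be large. No true orbit passes. A noisy orbit does, because the noise stops the contraction at scale $\epsilon$. This effect of noise is familiar from heteroclinic cycles~\cite{SH,Bak} and delayed bifurcations~\cite{BG}. Here the gate must preserve volume and admit many consecutive passages, and the main task is to place it inside an exponentially mixing map.
\medskip

Several questions are not settled by these arguments.
\begin{enumerate}
\item Can Theorem~\ref{t:slow} hold in dimension two or three, or for a flow? We have not tried to minimize the dimension.
\item Is \eqref{e:typical} true for $C^1$ maps, and what is the worst case exponent in that class?
\item Can the factor $\ln\abs{\ln\epsilon}$ between Theorem~\ref{t:slow} and Proposition~\ref{p:upper} be closed?
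\end{enumerate}

\subsection*{Plan of this paper}
Section~\ref{s:notation} fixes notation. Theorem~\ref{t:typical} and Corollary~\ref{c:sde} are proved in Section~\ref{s:typical}. In Section~\ref{s:slow} we construct the gate and deduce Theorem~\ref{t:slow} from an embedding result, which is proved in Section~\ref{s:embed}. Section~\ref{s:upper} contains the proof of Proposition~\ref{p:upper}.

\section{Notation and Preliminaries}\label{s:notation}

\subsection{Transition densities.}
We write $L=\abs{\ln\epsilon}$. Constants never depend on $\epsilon$, and $o(1)$ refers to $\epsilon\to0$. The total variation distance is half the $L^1$ distance between densities. By mollification, \eqref{e:mix} follows from the same estimate with $C^r$ norms, for any fixed $r$.

Let $K_\epsilon$ be the density of $\epsilon\zeta_1$ on $\T^d$, and $\rho_n$ the $n$-step transition density of \eqref{e:X}. The kernel $\rho_1(x,y)=K_\epsilon(y-\varphi(x))$ integrates to $1$ in each variable. Since $\norm{K_\epsilon}_{C^1}\le C\epsilon^{-d-1}$, \eqref{e:mix} gives a constant $C_*$ such that
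\begin{equation}\label{e:sandwich}
\int K_{\epsilon'}(z-x)K_{\epsilon'}(y-\varphi^n(z))\,dz=1+o(1)
\end{equation}
uniformly in $x,y\in\T^d$, $\epsilon'\in[\epsilon,2\epsilon]$ and $n\ge C_*L$.

A measure preserving map does not decrease the measure of sets, so $\abs{\det D\varphi}\ge1$. We fix $\Lambda\ge2$ bounding $\norm{D\varphi}$ and $\norm{(D\varphi)^{-1}}$.

\subsection{Regular paths.}
The \emph{defects} of a path $\mathbf x=(x_0,\dots,x_n)$ are $F_j(\mathbf x)=x_j-\varphi(x_{j-1})$, $1\le j\le n$, identified with their shortest representatives in $\R^d$. The derivative of $F=(F_1,\dots,F_n)$ with the endpoints held fixed is the map $\cD\colon\R^{d(n-1)}\to\R^{dn}$ given by
\[
(\cD v)_j=v_j-D\varphi(x_{j-1})v_{j-1}\,,\qquad v_0=v_n=0\,.
\]
For sequences we write $\abs v=\max_j\abs{v_j}$. Set $\beta=\alpha/100$. We call $\mathbf x$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $\abs{F(\mathbf x)}\le\epsilon L$, and
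\item[(R2)] $\abs v\le\epsilon^{-\beta}\abs{\cD v}$ for all $v$.
\end{enumerate}
The density $\rho_n(x_0,x_n)$ is the integral of $\prod_jK_\epsilon(F_j)$ over $x_1,\dots,x_{n-1}$. We denote the contribution of regular paths by $\rho_n^{\mathrm{reg}}(x_0,x_n)$.

\subsection{Leaky blocks.}
Let $k\ge2$, and let $g$ be a smooth volume preserving diffeomorphism of $Y=\T^k$. Let $\B\subset Y$ be a compact set that lies in an open cube of side $1/2$ and has connected complement. We call $\B$ a \emph{leaky block} if
\begin{enumerate}
\item[(B1)] $g^{-1}(\B)\cap\B\cap g(\B)\subset\operatorname{int}\B$, and
\item[(B2)] the sets $\mathcal E_n=\{y:g^j(y)\in\B\text{ for }0\le j\le n\}$ satisfy $\pi(\mathcal E_n)\le Ce^{-cn}$ for some $C,c>0$.
\end{enumerate}
Condition (B1) says that $\B$ is an isolating block in the usual sense.

\section{Upper Bounds on the Mixing Time from Typical Points.}\label{s:typical}

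\subsection{Proof of Theorem~\ref{t:typical}.}
Put $m=\lfloor L/(8\ln\Lambda)\rfloor$. The theorem follows from two lemmas.

\begin{lemma}\label{l:regular}
Fix an integer $\ell\ge2$ and let $n=\ell m$. If $X_0\sim\pi$, then $(X_0,\dots,X_n)$ is regular with probability $1-o(1)$. Under the additional assumption in Theorem~\ref{t:typical}, this holds uniformly over all starting points.
\end{lemma}

\begin{lemma}\label{l:density}
For every $\delta\in(0,1/2)$ there is an integer $\ell\ge2$ such that, with $n=\ell m$,
\[
\sup_{x,y}\rho_n^{\mathrm{reg}}(x,y)\le(1-\delta)^{-1-d/2}+o(1)\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
Apply Lemma~\ref{l:density} with a parameter small enough that $\rho_n^{\mathrm{reg}}\le1+\delta/2$ for small $\epsilon$. Then
\[
\norm{\P^x(X_n\in\cdot\,)-\pi}_\TV=\int(\rho_n(x,y)-1)_+\,dy\le\frac\delta2+\P^x\bigl((X_0,\dots,X_n)\text{ is not regular}\bigr)\,.
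\]
Both assertions now follow from Lemma~\ref{l:regular} and Markov's inequality.
\end{proof}

\subsection{Most paths are regular (Lemma~\ref{l:regular}).}
A noisy path follows a true orbit only for a short time, so we use Oseledets' theorem on overlapping windows.

\begin{proof}[Proof of Lemma~\ref{l:regular}]
Condition (R1) holds with probability $1-o(1)$ from any starting point. It implies
\begin{equation}\label{e:follow}
d(X_{j+i},\varphi^i(X_j))\le\epsilon L\Lambda^{2m}\le\epsilon^{1/2}\qquad\text{for }0\le i\le2m\,.
\end{equation}

The map $\varphi$ is ergodic. Let $\lambda$ be its smallest positive Lyapunov exponent, or $1$ if there is none. Apply Oseledets' theorem, in its tempered form~\cite{BP}, to the natural extension of $\varphi$. Along almost every orbit $(x_i)$ it gives invariant complementary projections $P_i^u,P_i^{cs}$ such that, for every $\theta>0$ and all $0\le i\le j$,
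\[
\norm{D\varphi^{j-i}(x_i)P_i^{cs}}\le Ce^{\theta j}\,,\qquad \norm{D\varphi^{j-i}(x_i)^{-1}P_j^u}\le Ce^{\theta j-\lambda(j-i)}\,.
\]
Here $C<\infty$ depends measurably on the orbit, and on $\theta$.

Fix a small $\theta>0$ and put $\Xi=e^{\theta m}$. Call $x$ \emph{good} if, for every $W\ge0$, every sequence $v_0,\dots,v_{2m}$ with $\max_i\abs{v_i-D\varphi(\varphi^{i-1}x)v_{i-1}}\le W$ satisfies
\begin{equation}\label{e:window}
\abs{v_i}\le\Xi\bigl(\abs{v_0}+e^{-\lambda(2m-i)}\abs{v_{2m}}+W\bigr)\,,\qquad0\le i\le2m\,.
\end{equation}
Solving for $P_i^{cs}v_i$ forward from time $0$, and for $P_i^uv_i$ backward from time $2m$, shows that good points have measure $1-o(1)$. By stationarity, $X_0,X_m,\dots,X_{\ell m}$ are all good with probability $1-o(1)$. Under the additional assumption, every point is good once $\epsilon$ is small (with $\lambda$ a uniform expansion rate).

Suppose these points are good and (R1) holds. Let $v_0=v_n=0$. By \eqref{e:follow}, we may use \eqref{e:window} on each window with $W=\abs{\cD v}+C\epsilon^{\alpha/2}\abs v$. Thus $V_b=\abs{v_{bm}}$ satisfies
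\[
V_b\le\Xi\bigl(V_{b-1}+e^{-\lambda m}V_{b+1}+W\bigr)\,,\qquad0<b<\ell\,.
\]
Hence $V=\max_b(4\Xi)^{-b}V_b$ obeys $V\le V/4+4\Xi^2e^{-\lambda m}V+W/4$. If $2\theta<\lambda$ this gives $V\le W$, and then \eqref{e:window} gives $\abs v\le(4\Xi)^{\ell+1}W$. Choose $\theta$ so small that $(4\Xi)^{\ell+1}\le\epsilon^{-\beta}/2$ for small $\epsilon$. The term $C\epsilon^{\alpha/2}\abs v$ can then be absorbed, which proves (R2).
\end{proof}

\subsection{Switching off the noise (Lemma~\ref{l:density}).}
Gaussian approximation near orbits is a classical tool for uniformly hyperbolic systems~\cite{Kif}. We use it only to compare two chains, one cluster of paths at a time, and so never need to count the clusters.

\begin{proof}[Proof of Lemma~\ref{l:density}]
\emph{Step 1: Comparison chains.}
Let $B=\lceil(d/\delta+d+2)/\delta\rceil$, let $n_1\ge C_*L$ be a fixed multiple of $m$, and let $n=Bn_1$. Divide the steps $1,\dots,n$ into $B$ consecutive stretches of length $n_1$. For $1<b<B$, let $\rho^b$ be the $n$-step density of the chain whose step size is $\epsilon_0$ on the $b$-th stretch and $\epsilon'=\epsilon/\sqrt{1-\delta}$ elsewhere.

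Consider the kernel of the $b$-th stretch together with the two adjacent steps. As $\epsilon_0\to0$ it converges uniformly to an integral of the form \eqref{e:sandwich}. All other steps are doubly stochastic. We may therefore choose $\epsilon_0=\epsilon_0(\epsilon)\in(0,\epsilon)$ so that
\begin{equation}\label{e:rhob}
\sup_{x,y}\rho^b(x,y)\le1+o(1)\qquad\text{for }1<b<B\,.
\end{equation}

\emph{Step 2: Clusters.}
Fix the endpoints, and let $r=\epsilon^{1-3\beta}$. If $\bar{\mathbf x}$ is regular, then $\norm{DF-\cD}\le Cr^\alpha$ within distance $2r$ of it, where $\cD$ is evaluated at $\bar{\mathbf x}$. By (R2),
\[
\abs{F(\bar{\mathbf x}+v)-F(\bar{\mathbf x})}\ge\tfrac12\epsilon^\beta\abs v\qquad\text{for }\abs v\le2r\,.
\]
So a regular path within $2r$ of $\bar{\mathbf x}$ is within $4L\epsilon^{1-\beta}<r$ of it. Take a maximal $2r$-separated family of regular paths. The open balls of radius $r$ about its members are disjoint, and they cover all regular paths.

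We claim that for each such ball $\mathcal O$ there are at least $(1-\delta)B$ indices $1<b<B$ for which
\begin{equation}\label{e:local}
\rho_n^{\mathrm{reg}}[\mathcal O]\le\bigl((1-\delta)^{-d/2}+o(1)\bigr)\rho^b[\mathcal O]\,,
\end{equation}
uniformly in $\mathcal O$. Here $[\mathcal O]$ denotes the contribution of paths in $\mathcal O$. Summing \eqref{e:local} over these $b$ and over all balls, and using \eqref{e:rhob}, proves the lemma.

\emph{Step 3: Coordinates on a cluster.}
Let $\bar{\mathbf x}$ be the center of $\mathcal O$. The range of $\cD$ has codimension $d$, so it is the kernel of a $d\times dn$ matrix $\cC$ with orthonormal rows. Choose a set $S$ of $d$ columns maximizing $\abs{\det\cC_S}$. By Cramer's rule, the entries of $\cC_S^{-1}\cC$ have modulus at most $1$. Thus the $S$ coordinates of a vector in the range of $\cD$ are controlled by the others, and (R2) gives $\norm{\cD_{S^c}^{-1}}\le CL\epsilon^{-\beta}$. Here $\cD_{S^c}$ consists of the rows of $\cD$ outside $S$.

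It follows that $\cD_{S^c}^{-1}DF_{S^c}=I+O(\epsilon^{\alpha/2})$ on $\mathcal O$. So $u=F_{S^c}$ is a coordinate system on $\mathcal O$ with Jacobian $(1+o(1))\abs{\det\cD_{S^c}}$. Its range contains a ball of radius $c\epsilon^{1-2\beta}/L$ about $F_{S^c}(\bar{\mathbf x})$, and hence every vector with entries at most $2\epsilon^{1-\beta}$ in modulus.

Let $w=\cC F(\bar{\mathbf x})$, and let $z(u)\in\R^{dn}$ be the vector with $z_{S^c}=u$ and $\cC z=w$. By Taylor's theorem,
\begin{equation}\label{e:taylor}
F_S=z(u)_S+O(L^Cr^{1+\alpha})=z(u)_S+O(\epsilon^{1+\alpha/2})\qquad\text{on }\mathcal O\,.
\end{equation}
Write $\gamma_\Sigma$ for the centered Gaussian density with covariance $\Sigma$. A linear change of variables gives
\begin{equation}\label{e:gauss}
\int\gamma_\Sigma(z(u))\,du=\abs{\det\cC_S}\,\gamma_{\cC\Sigma\cC^T}(w)\,.
\end{equation}
If $\Sigma$ is diagonal and its entries on $S$ are at least $\epsilon^2$, then \eqref{e:taylor} gives $\gamma_\Sigma(F)=(1+o(1))\gamma_\Sigma(z(u))$ wherever $\abs{z(u)_S}\le C\epsilon^{1-\beta}$. Periodization is negligible on regular paths. So, with $J=\abs{\det\cC_S}/\abs{\det\cD_{S^c}}$,
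\begin{equation}\label{e:above}
\rho_n^{\mathrm{reg}}[\mathcal O]\le(1+o(1))\,J\,\gamma_{\epsilon^2I}(w)\,.
\end{equation}

\emph{Step 4: Choosing the stretches.}
Let $\cC_b$ consist of the columns of $\cC$ in the $b$-th stretch. Since $\sum_b\operatorname{tr}(\cC_b\cC_b^T)=d$, at most $d/\delta$ of these traces exceed $\delta$. Discard those stretches, the at most $d$ that meet $S$, and the first and last. At least $(1-\delta)B$ remain.

Let $b$ be one of them, and let $\Sigma=\operatorname{diag}(\sigma_i^2)$ be the covariance of all the noise in the $b$-th comparison chain. Then
\begin{equation}\label{e:cov}
\epsilon^2I\le\epsilon'^2(I-\cC_b\cC_b^T)\le\cC\Sigma\cC^T\le\epsilon'^2I\,.
\end{equation}
Once normalized, the integrand in \eqref{e:gauss} is the law of a Gaussian vector $Z$ with covariance $\Sigma$, conditioned on $\cC Z=w$. Its mean is $\Sigma\cC^T(\cC\Sigma\cC^T)^{-1}w$. Since $\abs w\le\epsilon L\sqrt n$, the $i$-th coordinate has mean $O(\sigma_iL^2)$ and variance at most $\sigma_i^2$. Therefore all but a fraction $o(1)$ of \eqref{e:gauss} comes from the set where $\abs{z_i}\le\epsilon^{-\beta}\sigma_i$ for every $i$. By Step 3 this set lies in the range of the coordinates $u$, and we may replace $z(u)$ by $F$ on it. Hence
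\[
\rho^b[\mathcal O]\ge(1-o(1))\,J\,\gamma_{\cC\Sigma\cC^T}(w)\ge(1-o(1))(1-\delta)^{d/2}J\,\gamma_{\epsilon^2I}(w)\,,
\]
where the last step uses \eqref{e:cov}. With \eqref{e:above}, this proves \eqref{e:local}.
\end{proof}

\subsection{Diffusions (Corollary~\ref{c:sde}).}
\begin{proof}[Proof of Corollary~\ref{c:sde}]
Linearizing $u$ about the deterministic trajectory for one unit of time changes the drift by $O(\epsilon^2)$ in root mean square. By Girsanov's theorem and Pinsker's inequality, the law of $X_1$ is within $O(\epsilon)$, in total variation, of that of $\varphi(x)+\epsilon\sigma(x)\zeta_1$. Here $\varphi$ is the time one map and $\sigma$ is a smooth field of positive definite matrices. For $O(L)$ steps we may thus use this chain instead.

The proof of Lemma~\ref{l:regular} is unchanged. In Lemma~\ref{l:density}, multiply the noise of the comparison chains by $\sigma$ as well. Each kernel then integrates to $1+O(\epsilon)$ in its first variable, so \eqref{e:mix} still yields \eqref{e:rhob}. On a ball $\mathcal O$, replace $F_j$ by $\sigma(\bar x_{j-1})^{-1}F_j$, which affects (R1) and (R2) only through constants. Steps 3 and 4 use only paths whose defects are $O(\epsilon^{-\beta})$ standard deviations. On these, freezing $\sigma(x_{j-1})$ at $\sigma(\bar x_{j-1})$ for all $j$ changes the path density by a factor $1+O(nr\epsilon^{-2\beta})=1+o(1)$. The rest of the proof applies as written.
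\end{proof}

\section{Lower Bounds on the Mixing Time.}\label{s:slow}

\subsection{Proof of Theorem~\ref{t:slow}.}
We need a leaky block that retains noisy orbits, and a way to complete it to an exponentially mixing map.

\begin{lemma}\label{l:trap}
There are a smooth volume preserving diffeomorphism $g$ of $\T^5$, a leaky block $\B$, a compact set $\B'\subset\operatorname{int}\B$ and $c>0$ with the following property. For every small $\epsilon$ there is a starting point from which, with probability $1-o(1)$, the chain $Y_{n+1}=g(Y_n)+\epsilon\zeta_{n+1}$ spends its first $cL^2/\ln L$ steps in a deterministic subset of $\B'$ of measure $o(1)$.
\end{lemma}

\begin{proposition}\label{p:embed}
Let $\B\subset\T^k$ be a leaky block for $g$, and let $\B'\subset\operatorname{int}\B$ be compact. There is a volume preserving, exponentially mixing $C^\infty$ diffeomorphism of $\T^{4k+2}\times\T^k$ of the form
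\[
\varphi(\omega,y)=(A\omega,g_\omega(y))\,,\qquad\text{with }g_\omega=g\text{ on }\B'\text{ for all }\omega\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:slow}]
Apply Proposition~\ref{p:embed} to the block in Lemma~\ref{l:trap}. The $\T^5$ component of \eqref{e:X} agrees with the chain $Y$ until it leaves $\B'$. So, from a suitable starting point, the distance to $\pi$ after $\lfloor cL^2/\ln L\rfloor$ steps is $1-o(1)$.
\end{proof}

\subsection{Constructing the gate (Lemma~\ref{l:trap}).}
We use two copies of $\R^5$, with coordinates $u,v,p\in\R$ and $q\in\R^2$. The pair $(u,v)$ is a clock, $p$ is the coordinate tested by the gate, and $q$ compensates for the change in volume.

Fix a smooth odd function $f$ with $f(p)=4p$ on $[0,1]$ and $f(5)=5$, such that $f'$ is positive and strictly decreasing on $[1,\infty)$. Then $\abs{f(p)}\le4\abs p$ and $f'(5)<1$. Also $f(p)>p$ on $(0,5)$ and $f(p)<p$ on $(5,\infty)$.

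Inside $\{\abs v\le1.4,\ \abs p\le6,\ \abs q\le1\}$, define
\begin{align*}
S_1&=\{\abs u\le0.7\}\,,& J_1&=\{\abs{u-1}\le0.1\}&&\text{in the first copy,}\\
S_2&=\{\abs u\le0.7\}\,,& J_2&=\{\abs{u-1}\le0.1,\ \abs p\ge3\}&&\text{in the second copy.}
\end{align*}
Their union $\B$ consists of five disjoint convex sets. Let $\B'\subset\B$ be the compact set cut out by $\abs v\le1.1$, $\abs p\le5.5$, $\abs q\le1/4$, together with $\abs u\le0.6$ on $S_i$, $\abs{u-1}\le0.05$ on $J_i$, and $\abs p\ge3.5$ on $J_2$.

Choose smooth functions $\psi_i(u,p,q)\in[0,3]$ vanishing on $J_i\cap\B'$, with $\psi_i=3$ whenever $\abs{u-1}\ge0.1$ or $\abs q\ge1/2$, and with $\psi_2=3$ whenever $\abs p\le3$. Define
\begin{equation}\label{e:g}
g(u,v,p,q)=\begin{cases}
(2u,\ v/2,\ p/4,\ 2q)&\text{on }S_1\,,\\
(2u,\ v/2,\ f(p),\ f'(p)^{-1/2}q)&\text{on }S_2\,,\\
(v+\psi_i(u,p,q),\ 2-u,\ p/4,\ 2q)&\text{on }J_i\,.
\end{cases}
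\end{equation}
The image of $S_i$ is taken in the same copy, and that of $J_i$ in the other copy. Each formula is an embedding with Jacobian $1$. The five images are disjoint: $\abs v\le0.7$ on $g(S_i)$, $v\ge0.9$ on $g(J_i)$, and the sign of $p$ separates the two pieces of $g(J_2)$.

Rescale large cubes in the two copies by a common factor, and place them disjointly in an open cube of side $1/2$ in $\T^5$. The complement of $\B$ is connected. By the disc theorem~\cite{Pal}, an orientation preserving embedding of finitely many disjoint closed balls extends to a diffeomorphism. So \eqref{e:g} extends from a neighborhood of $\B$ to a diffeomorphism $g_0$ of $\T^5$. The form $g_0^*\mathrm{vol}-\mathrm{vol}$ has integral zero and compact support in the connected set $\T^5\setminus\B$, so it has a primitive with compact support there. Moser's argument~\cite{Mos} then gives a volume preserving extension $g$.

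\begin{proof}[Proof of Lemma~\ref{l:trap}]
\emph{Step 1: Condition (B1).}
Let $y=(u,v,p,q)$, with $g^{-1}(y),y,g(y)\in\B$. Since $y\in g(\B)$, we have $\abs v\le1.1$ and $\abs p<6$. Note also that a point of $J_i$ can be mapped into $\B$ only if $\psi_i<3$ there. So $y$ is an interior point if $y\in J_i$.

If $y\in S_i$, then $\abs{2u}\le1.1$, and it remains to exclude $\abs q=1$. This is impossible on $S_1$, where $q$ is doubled. It is also impossible if $g^{-1}(y)\in J_1$, since $\psi_1<3$ at that point. In the remaining case both $y$ and $g^{-1}(y)$ lie in $S_2$, and $\abs q=1$ forces $f'(p)\ge1\ge f'(f^{-1}(p))$. The first inequality gives $\abs p<5$. Then either $p=0$ or $\abs{f^{-1}(p)}<\abs p$, and in both cases $f'(f^{-1}(p))>1$, a contradiction.

\emph{Step 2: Condition (B2).}
We claim that an orbit segment in $\B$ visits $J_2$ at most once. Otherwise it leaves $J_2$, spends $\tau_1\ge0$ steps in $S_1$, one in $J_1$ and $\tau_2\ge0$ in $S_2$, and returns to $J_2$. Just after leaving $J_2$ it has $v\ge0.9$. Since $\psi_1\ge0$, just after leaving $J_1$ it has $u\ge0.9\cdot2^{-\tau_1}$. On its return $1.1\ge u\ge0.9\cdot2^{\tau_2-\tau_1}$, so $\tau_2\le\tau_1$. But then $\abs p\le6\cdot4^{\tau_2-\tau_1-2}<3$, which is impossible in $J_2$.

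Thus an orbit segment in $\B$ visits $J_1\cup J_2$ at most three times. If it has $n+1$ points, then at least $(n-2)/4$ consecutive ones lie in one $S_i$, and the first of these has $\abs u\le C2^{-n/4}$. Since $g$ preserves volume, $\pi(\mathcal E_n)\le C(n+1)2^{-n/4}$.

\emph{Step 3: Noisy orbits.}
In our coordinates the step size is a constant multiple of $\epsilon$, which we again call $\epsilon$. Let $\tau$ be the least integer with $4^\tau\epsilon\ge L^2$, and start at $(2^{-\tau},1,0,0)\in S_1$.

Consider the auxiliary process that applies the formulas \eqref{e:g}, with $\psi_i=0$, on a fixed schedule, and adds the noise after each step. One cycle of the schedule consists of $\tau$ steps of $S_1$, one of $J_1$, $\tau$ of $S_2$, and one of $J_2$. We run $N_0=\lfloor c_0L/\ln L\rfloor$ cycles. If the process always lies in the scheduled piece of $\B'$, then it coincides with $Y$. We may assume that all noise increments have norm at most $\epsilon L$, as this fails with probability $o(1)$.

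Without noise, $(u,v)$ runs periodically through $(2^{j-\tau},2^{-j})$, $0\le j\le\tau$. The dynamics of $(u,v)$ is affine. Its linear part over one such period is $(u,v)\mapsto(2^{-\tau}v,-2^\tau u)$, whose square is $-I$. So the linear part between any two times has norm at most $2^\tau\le2L\epsilon^{-1/2}$. The total error in $(u,v)$ is therefore $O(L^4\epsilon^{1/2})$, and the constraints on $u$ and $v$ hold.

Since $f(5.5)<5.5$, we always have $\abs p\le5.5$. Let $p_0,\dots,p_\tau$ be the values of $p$ during one passage through $S_2$. The preceding contraction gives $\abs{p_0}\le C\epsilon L$, so $\abs{p_j}\le C4^j\epsilon L$ and
\begin{equation}\label{e:linear}
\abs{p_j}\le1\qquad\text{for }j\le\tau-C\ln L\,.
\end{equation}
If $\abs{p_j}\le1$ for all $j<\tau$, then $p_{\tau-1}$ equals the output of the linear recursion $p\mapsto4p+\text{noise}$. Given $p_0$, this output is Gaussian with standard deviation at least $4^{\tau-2}\epsilon\ge L^2/16$. It lies in $[-1,1]$ with probability $O(L^{-2})$. Outside this event $\abs{p_j}>1$ for some $j<\tau$, and then $\abs{p_\tau}\ge4-\epsilon L\ge3.5$. So the constraints on $p$ hold in all cycles with probability $1-O(1/L)$.

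At each step $q$ is multiplied by a scalar before the noise is added. Compare these scalars with $2$ on $S_1$, $1/2$ on $S_2$, and $1$ on $J_i$. The product of the reference values over any time interval is at most $2^\tau$. By \eqref{e:linear}, the true values exceed them by a total factor of at most $L^C$ per cycle. Hence $\abs q\le CL^4\epsilon^{1/2}L^{CN_0}\le\epsilon^{1/4}$ if $c_0$ is small.

The chain thus stays in $\B'\cap\{\abs q\le\epsilon^{1/4}\}$ for $N_0(2\tau+2)\ge cL^2/\ln L$ steps, with probability $1-o(1)$.
\end{proof}

\section{Exponentially Mixing Extensions of Leaky Blocks.}\label{s:embed}

We now prove Proposition~\ref{p:embed}. Outside the block we stir $Y=\T^k$ using the coordinates of a strongly hyperbolic toral automorphism. Stretching destroys high frequencies along orbits that leave the block often, and small translations ensure that other orbits are exponentially rare. All diffeomorphisms in this section are smooth and preserve volume.

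\subsection{The skew product.}
Let $\Omega=Y\setminus\B$, and let $\Omega_j$ be its open $j\eta$-neighborhood. By (B1) and compactness, we can fix $\eta>0$ so that $\Omega_9\cap\B'=\emptyset$ and
\begin{equation}\label{e:block}
y_-,y,y_+\in\B\,,\quad d(g(y_-),y)\le\eta\,,\quad d(g(y),y_+)\le\eta\quad\Longrightarrow\quad y\notin\Omega_9\,.
\end{equation}
Call a map \emph{small} if it moves every point by less than $\eta'=\eta/(10\operatorname{Lip}g)$.

For $a\in\T^k$ put $\mathbf s(a)=\mu(\sin2\pi a_1,\dots,\sin2\pi a_k)$. If $\mu>0$ is small, there are smooth families $r_a,r'_a$ of small diffeomorphisms, with $r_0=r_0'=\mathrm{id}$, such that
\[
r_a(y)=\begin{cases}y+\mathbf s(a)&y\in\Omega_1\,,\\y&y\notin\Omega_2\,,\end{cases}\qquad
r'_a(y)=\begin{cases}y+\mathbf s(a)&y\in\Omega_6\,,\\y&y\notin\Omega_7\,.\end{cases}
\]
Indeed, on a cube containing $\B$ the constant field $\mathbf s(a)$ is the divergence of an antisymmetric matrix field. Multiply this matrix field by a suitable cutoff, subtract the divergence of the result from $\mathbf s(a)$, and take the time one map.

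Fix smooth cutoffs $\chi,\tilde\chi\colon Y\to[0,1]$ with $\chi=1$ on $\Omega$, $\operatorname{supp}\chi\subset\Omega_1$, $\tilde\chi=1$ on $\Omega_3$, and $\operatorname{supp}\tilde\chi\subset\Omega_4$. Let $\kappa_R$ be a smooth probability density supported in $B(0,1/R)$ with nonnegative Fourier coefficients. For $z\in\mathbb C$ define
\[
\Pi f=\tilde\chi\,\bigl(\kappa_R*(\tilde\chi f)\bigr)\,,\qquad m_z=1-\chi+z\chi\,.
\]
The operator $\Pi$ extracts low frequencies near $\Omega$, and the variable $z$ will count visits to $\Omega$.

\begin{lemma}\label{l:stretch}
There is a constant $C_1$ with the following property. For every $\Gamma>0$ there are $s\in(0,1)$, $R>1/\eta'$, and a smooth family $(h_\theta)_{\theta\in\T}$ of small diffeomorphisms, equal to the identity outside $\Omega_2$ and for $\theta=0$, such that:
\begin{enumerate}
\item For $\abs z=e^{\Gamma s}$ and $f\in H^{-s}$,
\[
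\int_\T\norm[\big]{(m_z(I-\Pi)f)\circ h_\theta^{-1}}_{H^{-s}}^2\,d\theta\le e^{2C_1s}\norm f_{H^{-s}}^2\,.
\]
\item If $F\in L^2(Y\times Y)$ is invariant under every $h_\theta\times h_\theta$, then for almost every $y'$ the function $F(\cdot,y')$ is essentially constant on $\Omega$.
\end{enumerate}
\end{lemma}

Write $\T^{4k+2}=(\T^2)^{2k+1}$. For $\omega$ in this torus, let $(a,b,\theta)\in\T^k\times\T^k\times\T$ list the first coordinates of its factors, and set
\[
g_\omega=g\circ r'_b\circ r_a\circ h_\theta\,.
\]
Then $g_\omega=g$ outside $\Omega_7$, and in particular on $\B'$. Let $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with expanding eigenvalue $\lambda_0$ and a corresponding eigenvector $\mathbf e$ whose first coordinate is $1$. Let $A$ act by $A_0^{2N}$ on each factor, and put $M=\lambda_0^N$. We will choose $\Gamma$ first and $M$ last.

\subsection{Revealing the base point gradually.}
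Let $\ell_n$ be the power of $2$ in $[M^{1-2n},2M^{1-2n})$. Fix $\bar\omega$, take $t$ uniform in $[0,\ell_0)^{2k+1}$, and let $\omega=\bar\omega+(t_i\mathbf e)_i$. Let $\F_n$ be generated by the dyadic cube of side $\ell_n$ containing $t$, and let $\omega_n$ be the point corresponding to the lower corner of that cube. Write $(a_n,b_n,\theta_n)$ for the coordinates of $A^n\omega$. Given $\F_n$, their lifts are uniform on a cube of side between $M$ and $2M$, and they parametrize the atom. We use this parametrization below.

Put $\Psi_\omega^n=g_{A^{n-1}\omega}\circ\dots\circ g_\omega$, and define
\begin{equation}\label{e:G}
\hol_n=\Psi_\omega^n\circ(\Psi^n_{\omega_n})^{-1}\,,\qquad
G_n=\Psi^{n+1}_{\omega_{n+1}}\circ(\Psi^n_{\omega_n})^{-1}=\hol_{n+1}^{-1}\circ g_{A^n\omega}\circ\hol_n\,.
\end{equation}
The map $G_n$ is $\F_{n+1}$-measurable. For fixed $\Gamma$, the following hold as $M\to\infty$, uniformly in $\bar\omega$, $n$ and the atom of $\F_n$.
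\begin{enumerate}
\item[(F1)] As functions of $(a_n,b_n,\theta_n,y)$, the differences $\hol_n^{\pm1}(y)-y$ have $C^{k+2}$ norm $O(1/M)$.
\item[(F2)] For fixed $j$, the conditional law of $(A^n\omega,\dots,A^{n+j}\omega)$ converges weakly to that of independent uniform points. The conditional density of $\theta_n\in\T$ is $1+O(1/M)$.
\end{enumerate}

To prove (F1), write $g_{A^{n-i}\omega}=\varepsilon_i\circ g_{A^{n-i}\omega_n}$ for $1\le i\le n$. The $C^{k+2}$ distance from $\varepsilon_i$ to the identity, in all variables, is at most $CM^{1-2i}\le CM^{-i}$. The map $\hol_n$ is the composition of conjugates of the $\varepsilon_i$, where the $i$-th conjugacy is a product of $i-1$ maps $g_{A^j\omega_n}$. This product and its inverse have $C^{k+3}$ norm at most $C^i$. So the $i$-th conjugate is within $(C'/M)^i$ of the identity, and summing gives (F1).

For (F2), restrict a nontrivial character to an atom. Its frequencies have the form $\sum_iM^{2i}\,\xi_i\cdot\mathbf e$ with $\xi_i\in\Z^2$. Since $\mathbf e$ has irrational slope, one of them stays bounded away from zero, and so the average over a cube of side at least $M$ tends to zero. The statement about $\theta_n$ is immediate.

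\subsection{Proof of Proposition~\ref{p:embed}.}
Define $\cU_nf=f\circ G_n^{-1}$ and
\[
\cU_{i,j}=\cU_{j-1}\cdots\cU_i\,,\qquad \cW_{i,j}=\cU_{j-1}(I-\Pi)\cdots\cU_i(I-\Pi)\,.
\]
Let $P$ be the projection onto mean zero functions, which commutes with $\cU_n$. With $e_\xi$ the Fourier basis, we measure an operator $Z$ on $L^2(Y)$ by
\[
[Z]=\sum_{\xi,\xi'\in\Z^k}\ip\xi^{-k-2}\ip{\xi'}^{-k-2}\abs{\ip{Ze_\xi,e_{\xi'}}}\,.
\]
Let $\Delta_n$ be the supremum of $\E([P\cU_{l,l+n}]\mid\F_l)$ over $\bar\omega$, $l$ and all atoms. The numbers $\Delta_n$ are bounded by a constant depending only on $k$.

\begin{lemma}\label{l:high}
One can choose $\Gamma$, $C$ and $\vartheta\in(0,1)$ so that $\E([\cW_{l,l+n}]\mid\F_l)\le C\vartheta^n$ for all large $M$ and all $\bar\omega,l,n$.
\end{lemma}

\begin{lemma}\label{l:low}
For each $n$, the limit $\bar\Delta_n=\lim_{M\to\infty}\Delta_n$ exists. Moreover $\frac1n\sum_{i<n}\bar\Delta_i\to0$ as $n\to\infty$.
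\end{lemma}

We first show how these lemmas finish the construction.

\begin{proof}[Proof of Proposition~\ref{p:embed}]
Let $n\ge n_0\ge1$. Insert $I=(I-\Pi)+\Pi$ before every step. Sorting by the last $\Pi$ before time $n_0$, and by the first $\Pi$ from time $n_0$ on, gives
\[
\cU_{0,n_0}=\cW_{0,n_0}+\sum_{i<n_0}\cW_{i+1,n_0}\,\cU_i\Pi\,\cU_{0,i}\,,\qquad
\cU_{n_0,n}=\cW_{n_0,n}+\sum_{n_0\le j<n}\cU_{j,n}\Pi\,\cW_{n_0,j}\,.
\]
The operator $\Pi$ has a smooth kernel, and $G_i^{-1}$ is bounded in $C^{k+2}$ by (F1). So for $Z=\Pi$ or $Z=\cU_i\Pi$ we have $\abs{\ip{Ze_\xi,e_{\xi'}}}\le C\ip\xi^{-k-2}\ip{\xi'}^{-k-2}$, and therefore $[Z_1ZZ_2]\le C[Z_1][Z_2]$.

Expand $P\cU_{0,n}=P\cU_{n_0,n}\cU_{0,n_0}P$, take conditional expectations successively, and use Lemma~\ref{l:high}. The same argument applies from any starting time $l$. Since $\Delta_0=[P]$ is a positive constant, we obtain
\begin{equation}\label{e:renewal}
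\Delta_n\le C\Bigl(\sum_{i<n_0}\vartheta^{n_0-i}\Delta_i\Bigr)\sum_{j=n_0}^n\vartheta^{j-n_0}\Delta_{n-j}\,,
\end{equation}
with $C$ independent of $n_0$ and $M$.

By Lemma~\ref{l:low}, the sequence $n_0\mapsto\sum_{i<n_0}\vartheta^{n_0-i}\bar\Delta_i$ has Ces\`aro limit zero. We can thus choose $n_0$, and then $M$, so that the factor in front of the last sum in \eqref{e:renewal} is at most $(1-\vartheta)/2$. Choose $\vartheta_1\in(\vartheta,1)$ with $\frac{1-\vartheta}2\sum_{j\ge n_0}\vartheta^{j-n_0}\vartheta_1^{-j}\le1$. Induction in \eqref{e:renewal} gives $\Delta_n\le C\vartheta_1^n$.

Finally, let $f_1,f_2$ be $C^{k+2}$ functions on the product. For each $\omega$,
\[
\int_Yf_1(\omega,y)f_2(A^n\omega,\Psi_\omega^ny)\,dy=\int_Y\bigl(\cU_{0,n}f_1(\omega,\cdot)\bigr)(y)\,f_2(A^n\omega,\hol_ny)\,dy\,.
\]
By (F1), this differs from $\bar f_1(\omega)\bar f_2(A^n\omega)$ by at most $C[P\cU_{0,n}]\norm{f_1}_{C^{k+2}}\norm{f_2}_{C^{k+2}}$, where bars denote averages over $Y$. Average over $t$ and over uniform $\bar\omega$, which makes $\omega$ uniform. Since $A$ is exponentially mixing, so is $\varphi$.
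\end{proof}

\subsection{Constructing the stretching maps (Lemma~\ref{l:stretch}).}
The passage from average growth of covectors to a bound in $H^{-s}$ follows Bedrossian, Flynn and Punshon-Smith~\cite{BFP} and DeWitt and Dolgopyat~\cite{DD}. What we need in addition is that the loss near the edge of the stirred region does not grow with $\Gamma$.

\begin{proof}[Proof of Lemma~\ref{l:stretch}]
\emph{Step 1: The family.}
A \emph{twist} is a flow $\Phi^t(y)=c+e^{t\phi(y)J}(y-c)$, where $J$ is antisymmetric and $\phi$ is a smooth radial bump about $c$ whose support has diameter less than $\eta'$. It preserves volume, and for a unit covector $\xi$,
\[
\abs{D\Phi^t(y)^{-T}\xi}=\abs{\xi-tv}\,,\qquad v=\bigl(\xi\cdot J(y-c)\bigr)\nabla\phi(y)\,.
\]
Since $\int_0^1\ln\abs{t-t_0}\,dt\ge-1-\ln2$ for all $t_0\in\R$, we have
\[
\frac1{t_*}\int_0^{t_*}\ln\abs{\xi-tv}\,dt\ge\ln\max(1,t_*\abs v)-3\,.
\]
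For any $(y,\xi)$ some twist has $v\ne0$. By compactness, there are finitely many twists, supported in $\Omega_2$, such that $\max\abs v$ is bounded below over all $y\in\overline{\Omega_1}$ and unit $\xi$.

Let $h_\theta$ be a smooth loop that runs through each of these twists in turn, from $t=0$ to $t=t_*$ and back, at a common constant speed outside a set of $\theta$ of very small measure. During that set of times, let it also run briefly along the flow of each field $\operatorname{div}(\chi\mathcal A)$ and back. Here $\mathcal A$ ranges over a basis of the antisymmetric matrix valued trigonometric polynomials of degree at most $2$. Taking $t_*$ large, and then the exceptional set small, we obtain
\begin{equation}\label{e:log}
\int_\T\ln\abs{Dh_\theta(y)^{-T}\xi}\,d\theta\ge\begin{cases}-4&\text{for all }y\,,\\\Gamma&\text{for }y\in\Omega_1\,.\end{cases}
\end{equation}

\emph{Step 2: Proof of (1).}
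Define $Q_z$ by $\ip{Q_zf,f}=\int\norm{(m_zf)\circ h_\theta^{-1}}_{H^{-s}}^2\,d\theta$. By the change of variables formula for pseudodifferential operators~\cite[\S18.1]{Hor}, $Q_z$ is a classical operator of order $-2s$ with principal symbol
\[
\abs{m_z(y)}^2\int_\T\abs{Dh_\theta(y)^{-T}\xi}^{-2s}\,d\theta\,.
\]
We have $\abs{m_z}\le e^{\Gamma s}$, and $m_z=1$ outside $\Omega_1$. Expanding in $s$ and using \eqref{e:log}, we can fix $s$ so small that this symbol is at most $e^{10s}\abs\xi^{-2s}$. The essential norm of an operator of order zero is the supremum of its principal symbol. Hence
\begin{equation}\label{e:essential}
\limsup_n\bigl(\ip{Q_zf_n,f_n}-e^{10s}\norm{f_n}_{H^{-s}}^2\bigr)\le0\qquad\text{if }f_n\rightharpoonup0\text{ in }H^{-s}\,.
\end{equation}
The operator $I-\Pi$ has norm at most $1$ on $L^2$, and at most a constant $C_2$, independent of $R$ and $\Gamma$, on $H^{-1}$. By interpolation, its norm on $H^{-s}$ is at most $C_2^s$.

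Set $C_1=6+\ln C_2$, and suppose (1) fails along sequences $R_n\to\infty$, $z_n\to z$, and $\norm{f_n}_{H^{-s}}=1$. We may assume that $w_n=(I-\Pi)f_n\rightharpoonup w$. For a test function $\phi$ supported in $\Omega_3$, $(I-\Pi)\phi\to0$ in $H^s$ as $R\to\infty$. So $w$ vanishes on $\Omega_3$, and thus $\ip{Q_zw,w}=\norm w_{H^{-s}}^2$. Applying \eqref{e:essential} to $w_n-w$ gives
\[
\limsup_n\ip{Q_{z_n}w_n,w_n}\le e^{10s}\limsup_n\norm{w_n}_{H^{-s}}^2\le e^{10s}C_2^{2s}<e^{2C_1s}\,,
\]
a contradiction.

\emph{Step 3: Proof of (2).}
Invariance gives $(V(y)\cdot\nabla_y+V(y')\cdot\nabla_{y'})F=0$, in the sense of distributions, for every $V=\operatorname{div}(\chi\mathcal A)$ with $\mathcal A$ of degree at most $2$. Such polynomials can have arbitrary $1$-jets at two distinct points. So near any $(y,y')$ with $y\in\Omega$ and $y'\ne y$, each derivative $\partial_{y_i}$ is a smooth linear combination of these operators. Thus $\nabla_yF=0$ there. Since $\Omega\setminus\{y'\}$ is connected, (2) follows.
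\end{proof}

\subsection{Decay of high frequencies (Lemma~\ref{l:high}).}
We begin with the estimate that makes the translations useful.

\begin{lemma}\label{l:spread}
There are $C,c>0$, depending only on $k$ and $\mu$, with the following property. Let $\Theta=\mathbf s+\varepsilon$ map a unit cube of $\R^k$ to $Y$, where $\norm{D\varepsilon}_{C^{k+1}}\le c$. Then $\Theta^{-1}(E)$ has measure at most $C\pi(E)^c$ for every Borel set $E$.
\end{lemma}
\begin{proof}
The Jacobian of $\mathbf s$ is a constant multiple of $\prod_i\cos2\pi a_i$. So if $c$ is small, then at every point some derivative of order at most $k$ of $J=\det D\Theta$ is bounded away from zero, and $J$ is bounded in $C^{k+1}$. On each of boundedly many small cubes, a fixed directional derivative of order at most $k$ is therefore bounded away from zero. The one dimensional van der Corput sublevel estimate~\cite{CCW} shows that $\{\abs J<\sigma\}$ has measure at most $C\sigma^{1/k}$ for $\sigma\in(0,1]$.

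Cover the unit cube by $C\sigma^{-k}$ cubes whose side is a small multiple of $\sigma$. On each one that meets $\{\abs J\ge\sigma\}$, the map $\Theta$ is injective and $\abs J\ge\sigma/2$. So $\Theta^{-1}(E)$ has measure at most $C\sigma^{1/k}+C\sigma^{-k-1}\pi(E)$. Now optimize in $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:high}]
We condition on $\F_l$ throughout, and take $M$ large enough that all $\hol_j^{\pm1}$ are small. Write
\[
\cU_{l+n-1}m_z(I-\Pi)\cdots\cU_lm_z(I-\Pi)=\sum_{i=0}^nz^i\,\cW^{(i)}\,,
\]
so that $\cW_{l,l+n}=\sum_i\cW^{(i)}$. We estimate the terms with large $i$ in $H^{-s}$, and those with small $i$ in $L^1$.

\emph{Step 1: Many visits.}
By \eqref{e:G} and (F1), once $M$ is large the Lipschitz constant of $G_j\circ h_{\theta_j}^{-1}$ is at most a constant $C$ independent of $\Gamma$. By duality and interpolation, pushing forward by this map has norm at most $C^s$ on $H^{-s}$. Lemma~\ref{l:stretch} and (F2) now give, for $\F_j$-measurable $f$ and $\abs z=e^{\Gamma s}$,
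\[
\E\bigl(\norm{\cU_jm_z(I-\Pi)f}_{H^{-s}}^2\bigm|\F_j\bigr)\le e^{2C_3s}\norm f_{H^{-s}}^2\,,
\]
with $C_3>0$ independent of $\Gamma$. Iterating and using Cauchy's formula, we get
\begin{equation}\label{e:many}
\E[\cW^{(i)}]\le Ce^{s(C_3n-\Gamma i)}\,.
\end{equation}

\emph{Step 2: A particle representation.}
Let $Y_l$ be uniform and independent of $t$. For $j\ge l$, call $j$ a \emph{visit} if $Y_j\in\Omega_4$. At a visit, with probability $1/2$ obtain $Y_j'$ by adding an independent sample of $\kappa_R$ to $Y_j$. In all other cases let $Y_j'=Y_j$. Set $Y_{j+1}=G_j(Y_j')$. Among the times $l\le j<l+n$, let $\nu$ count the visits, and let $\nu'$ count those with $Y_j'\in\Omega$.

We have $d(g(Y_j'),Y_{j+1}')\le\eta$. So by \eqref{e:block}, every visit $j>l$ is within one step of a time at which $Y'\in\Omega$. Thus $\nu\le3\nu'+2$.

Next, dominate $I-\Pi$ by $I+\Pi$. The kernel of $I+\Pi$ is at most that of $Y_j\mapsto Y_j'$, multiplied by $2$ at visits. The polynomial $\prod_jm_z(Y_j')$ has nonnegative coefficients summing to $1$, and is divisible by $z^{\nu'}$. Therefore, for any $\varkappa>0$,
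\begin{equation}\label{e:few}
\sum_{i\le\varkappa n}\E\norm{\cW^{(i)}e_\xi}_{L^1}\le\E\bigl(2^\nu\mathbf 1_{\nu'\le\varkappa n}\bigr)\le2^{3\varkappa n+2}\,\P(\nu\le3\varkappa n+2)\,.
\end{equation}

\emph{Step 3: Gaps between visits.}
Let $j$ be a visit, and condition on $\F_j$ and on the particle up to and including $Y_j'$. This leaves $t$ uniform on its atom. We claim that the probability of no visit in $(j,j+J]$ is at most $Ce^{-cJ}$. The constants are independent of $\Gamma$, provided $M$ is large in terms of $\Gamma$.

Suppose there is no such visit, with $J\ge3$, and put $y_i=\hol_i(Y_i')$. By \eqref{e:G}, $y_{i+1}=g_{A^i\omega}(y_i)$ for $j\le i<j+J$. Also $y_i\notin\Omega_3$ for $j<i\le j+J$. By \eqref{e:block}, $y_i\notin\Omega_9$ for $j+2\le i<j+J$, and $g_\omega=g$ at these points. Hence $y_{j+2}\in\mathcal E_{J-2}$. There are two cases.

Suppose $Y_j'\in\Omega$. Condition further on the factors of $\omega$ that carry $b$ and $\theta$. Since $h_{\theta_j}(y_j)\in\Omega_1$ and $y_{j+1}\notin\Omega_2$,
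\[
y_{j+2}=\Phi\bigl(h_{\theta_j}(y_j)+\mathbf s(a_j)\bigr)\,,\qquad\Phi=g\circ r'_{b_{j+1}}\circ g\circ r'_{b_j}\,.
\]
The volume preserving map $\Phi$ is now fixed. By (F1), the derivatives of $h_{\theta_j}(y_j)$ with respect to $a_j$, of orders $1$ to $k+2$, tend to zero as $M\to\infty$. Cover the range of $a_j$ by unit cubes with bounded overlap. Lemma~\ref{l:spread} then bounds the probability by $C\pi(\mathcal E_{J-2})^c$.

Suppose instead $Y_j'\in\B$. Then \eqref{e:block} applies to $(Y_j',y_{j+1},y_{j+2})$, so $y_{j+1}\notin\Omega_9$ and $y_{j+1}\in\mathcal E_{J-1}$. Since $r_{a_j}\circ h_{\theta_j}(y_j)\in\Omega_6$,
\[
y_{j+1}=g\bigl(r_{a_j}\circ h_{\theta_j}(y_j)+\mathbf s(b_j)\bigr)\,.
\]
Condition on the factors that carry $a$ and $\theta$, and apply Lemma~\ref{l:spread} in the variable $b_j$. In both cases the claim follows from (B2).

The time to the first visit obeys the same bound. Indeed, if there is no visit in $[l,l+J]$, then the uniformly distributed point $g_{A^l\omega}(\hol_l(Y_l))$ lies in $\mathcal E_{J-1}$.

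\emph{Step 4: Conclusion.}
By Step 3 there are $c_0>0$ and $C_0\ge1$, independent of $\Gamma$, such that each successive gap $J$ satisfies $\E(e^{c_0J}\mid\text{past})\le C_0$. Hence $\P(\nu\le i)\le C_0^{i+1}e^{-c_0n}$. Fix $\varkappa>0$ with $3\varkappa\ln(2C_0)\le c_0/2$. Then \eqref{e:few} gives
\[
\sum_{i\le\varkappa n}\E[\cW^{(i)}]\le Ce^{-c_0n/2}\,.
\]
Neither $\varkappa$ nor $C_3$ depends on $\Gamma$, so we may choose $\Gamma=2C_3/\varkappa$. By \eqref{e:many}, the remaining terms sum to at most $Ce^{-sC_3n}$.
\end{proof}

\subsection{Decay of low frequencies (Lemma~\ref{l:low}).}
We use the two point motion, as in~\cite{DKK}, but need only its ergodicity.

\begin{proof}[Proof of Lemma~\ref{l:low}]
The quantity $[P\cU_{l,l+n}]$ is a bounded continuous function of the maps $G_j$ in the uniform topology. By (F1) and (F2), $\Delta_n\to\bar\Delta_n=\E[P\bar{\cU}_n]$, where $\bar{\cU}_n$ is the push forward by $n$ maps $g_\omega$ with independent uniform $\omega$.

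Let $\mathcal PF=\int F\circ(g_\omega\times g_\omega)\,d\omega$ on $L^2(Y\times Y)$. If $\mathcal PF=F$, then by strict convexity and continuity $F$ is invariant under every $g_\omega\times g_\omega$. Taking $a=b=0$ shows that it is invariant under $g\times g$ and under each $h_\theta\times h_\theta$. By Lemma~\ref{l:stretch}, for almost every $y'$ the function $F(\cdot,y')$ is constant on each set $g^{-j}(\Omega)$. These sets have measure greater than $1/2$, and they cover almost all of $Y$ by (B2). So $F$ does not depend on $y$, and by symmetry it is constant.

For $\xi\ne0$, the mean ergodic theorem now shows that
\[
\E\abs{\ip{\bar{\cU}_ne_\xi,e_{\xi'}}}^2=\ip[\big]{e_\xi\otimes\bar e_\xi,\ \mathcal P^n(e_{\xi'}\otimes\bar e_{\xi'})}
\]
has Ces\`aro limit zero. The lemma follows from the Cauchy--Schwarz inequality and dominated convergence.
\end{proof}

\section{Upper Bounds on the Mixing Time from Every Point.}\label{s:upper}

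As in~\cite{ILN}, we pass through an $L^2$ estimate. The point is that, over $cL$ steps, the noise acts almost like a single positive operator.

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Let $Uf=f\circ\varphi$ and $Tf=U(K_\epsilon*f)$. In this proof $m=\lfloor cL\rfloor$, where $c$ is so small that each factor $\Lambda^{Cm}$ below is at most $\epsilon^{-\alpha/4}$. Define
\[
\Sigma(x)=\sum_{j=1}^mD\varphi^j(x)^{-1}D\varphi^j(x)^{-T}\,,\qquad \mathcal G_tf(x)=\E f\bigl(x+\epsilon(t\Sigma(x))^{1/2}\zeta_1\bigr)\,.
\]
The $C^\alpha$ norms of $\Sigma^{\pm1}$ are at most $\Lambda^{Cm}$. Write $\approx$ for equality up to $o(1)$ in the operator norm of $L^\infty$.

First, $T^m\approx\mathcal G_1U^m$. Indeed, both kernels are within $o(1)$, in total variation, of the periodized Gaussian with mean $\varphi^m(x)$ and covariance $\epsilon^2D\varphi^m\,\Sigma\,(D\varphi^m)^T$. For $T^m$, this Gaussian is the endpoint law of the chain linearized along the orbit of $x$. The relative entropy of that chain with respect to \eqref{e:X} is at most $(2\epsilon^2)^{-1}$ times the sum of the mean square Taylor remainders, which is $O(\Lambda^{Cm}\epsilon^{2\alpha})$. Pinsker's inequality then applies. For $\mathcal G_1U^m$, change variables on $\{\abs{\zeta_1}\le L\}$. In coordinates that standardize the Gaussians, $\varphi^m$ is within $\Lambda^{Cm}L^2\epsilon^\alpha$ of the identity in $C^1$ on this set.

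Second, $\mathcal G_{1/2}^*\approx\mathcal G_{1/2}$ and $\mathcal G_{1/2}^2\approx\mathcal G_1$. These kernels are negligible beyond distance $\epsilon L\Lambda^{Cm}$, and within that distance freezing $\Sigma$ changes them by a factor $1+o(1)$.

In particular, all these operators have norm $1+o(1)$ on both $L^1$ and $L^\infty$. Let $S=\mathcal G_{1/2}^*\mathcal G_{1/2}/\norm{\mathcal G_{1/2}}_{L^2\to L^2}^2$. Then $0\le S\le I$, and interpolation gives $\norm{T^m-SU^m}_{L^2\to L^2}=o(1)$.

Let $f$ have mean zero and $L^2$ norm $1$, and put $f_j=T^{jm+1}f$. Since $U$ is an isometry and $(I-S)^2\le I-S^2$,
\[
\norm{f_{j+1}-U^mf_j}_{L^2}^2\le\norm{f_j}_{L^2}^2-\norm{f_{j+1}}_{L^2}^2+o(1)\,.
\]
Fix an integer $B$, independent of $\epsilon$, with $Bm\ge C_*L$. Telescoping and the Cauchy--Schwarz inequality give
\[
\norm{f_B-U^{Bm}f_0}_{L^2}^2\le B\bigl(1-\norm{f_B}_{L^2}^2\bigr)+o(1)\,.
\]
By \eqref{e:sandwich}, $\norm{TU^{Bm}f_0}_{L^2}=o(1)$. Hence $\nu=\norm{Tf_B}_{L^2}$ satisfies $\nu^2\le B(1-\nu^2)+o(1)$.

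Thus, on mean zero functions, $T^{Bm+2}$ and its adjoint have $L^2$ norm at most a constant less than $1$. Since $\norm{\rho_1(x,\cdot)-1}_{L^2}\le C\epsilon^{-d/2}$, applying this bound $O(L)$ times gives $\tmix(\delta)\le CL^2$.
\end{proof}

\end{document}
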